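\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\RSel}{\operatorname{RSel}}
\newcommand{\RSort}{\operatorname{RSort}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\cov}{\operatorname{cov}}

\title{Sharp query bounds for selection and sorting in posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection and sorting are basic tasks on ranked data,
and in many rankings some pairs of items are incomparable.
We consider an unknown partial order on $n$ items, of width at most $w$,
accessed through pairwise comparisons.
Daskalakis, Karp, Mossel, Riesenfeld and Verbin asked for the precise number
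of comparisons needed to find its $k$ lowest levels.
Their deterministic bounds differ by a factor approaching $2$ even for $k=1$.
We show that finding the minimal elements takes exactly
$wn-\binom{w+1}{2}$ comparisons in the worst case.
For every $k=o(n/(w+\log^2 n))$, finding the $k$ lowest levels takes
$(1+o(1))wn$ comparisons deterministically,
and $(1+o(1))(w+1)n/2$ with zero-error randomization.
We also determine the leading constant for sorting.
When $w/\log^{11}n\to\infty$ and $w=o(n)$, the optimal expected number
of comparisons is $(2+o(1))wn$, where the previous upper bound was $(8+o(1))wn$.
\end{abstract}

\section{Introduction}

Items that are evaluated on several criteria, or judged by an expert,
often form a partial order rather than a linear one.
When each judgment is expensive, the natural cost of an algorithm
is the number of comparisons it requests.
Without any assumption, all pairs may have to be compared,
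even if we only want the minimal items.
The standard assumption is a bound on the \emph{width},
the largest number of pairwise incomparable items.

More precisely, let $(P,\prec)$ be an unknown poset with $n$ elements,
whose width is known to be at most $w$.
A \emph{query} on $x,y$ returns one of $x\prec y$, $y\prec x$ or ``incomparable''.
The \emph{height} of $x$ is the largest size of a chain lying strictly below $x$.
The \emph{$k$-selection} problem asks for the elements of height less than $k$,
so $1$-selection asks for the minimal elements.
The \emph{sorting} problem asks for the whole order.
Our randomized algorithms are always correct,
and their cost is the expected number of queries on the worst input.
Other computation is not counted.

Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV}
list the precise query complexity of $k$-selection
among the most significant problems left open by their work.
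We determine it exactly for deterministic algorithms and $k=1$.
We determine it asymptotically, with and without randomization,
whenever $k=o(n/(w+\log^2n))$.
We also find the leading constant for randomized sorting at large widths.
The results are stated in Section~\ref{sec:results}
and proved in Section~\ref{sec:proofs},
with three subroutines analyzed in the appendix.
Section~\ref{sec:conclusion} lists the cases that remain open.

\paragraph{Related works.}
The model is due to Faigle and Tur\'an~\cite{FT},
who sort with $O(wn\log n)$ queries.
Daskalakis et al.~\cite{DKMRV} sort deterministically with at most
\begin{equation}\label{eq:dkmrv}
  8wn+2n\log_2 n+2w\log_2 w
\end{equation}
queries, which is optimal up to a constant factor.
For the minimal elements, their deterministic lower and upper bounds
have leading terms $(w+1)n/2$ and $wn$.
Their randomized bounds have leading terms $(w+3)n/4$ and $(w+1)n/2$.
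For general $k$, they give a deterministic algorithm with $O(n(w+\log k))$ queries
and a randomized one with leading term $wn$.
Fan, Zou, Gao and Wang~\cite{FZGW} recently closed the randomized gap for $k=1$.
Their Theorem~1 implies that finding the minimal elements requires at least
\begin{equation}\label{eq:fan}
  \frac{w+1}{2}\,n-\frac{w(w+3)}{4}
\end{equation}
expected queries. (It is stated for $w\ge2$; the case $w=1$ is classical.)
We use \eqref{eq:dkmrv} and \eqref{eq:fan} as black boxes.

In a disjoint union of chains, a comparison reveals whether two elements
lie on the same chain.
This connects our problem to learning a set partition by pairwise queries.
Our deterministic lower bound adapts the worst-case analysis
of that problem~\cite{DJKKS,LM},
together with the edge count for uniquely colorable graphs~\cite{Tr,Xu}.
Counting the positive answers first, and the negative ones
for each pair of classes separately, is also the accounting used in the
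average case by Lutz, de Panafieu, Scott and Stein~\cite{LPSS} and in~\cite{FZGW}.

Our randomized selection algorithm filters the input through a sample,
as Floyd and Rivest~\cite{FR} do for linear orders.
For sorting, it was known that $2wn$ queries suffice
if a partition into $w$ chains is supplied in advance~\cite{DKMRV}.
Our result shows that, to first order and at large widths,
this extra information is not needed.

\section{Our results}\label{sec:results}

We write $\Sel(n,w,k)$ and $\RSel(n,w,k)$ for the deterministic
and the randomized query complexity of $k$-selection,
and $\RSort(n,w)$ for the randomized query complexity of sorting.
Throughout, $1\le w\le n$ and $n\ge2$, and all implied constants are absolute.

\subsection{Minimal elements}

The \emph{scanning algorithm} reads the elements one by one
and maintains the minimal elements of the part read so far.
It compares each new element with all of them.
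Since they form an antichain, the number of queries is at most
\begin{equation}\label{eq:scan}
  \sum_{t=0}^{n-1}\min(t,w)=wn-\binom{w+1}{2}.
\end{equation}
No deterministic algorithm saves even one query in the worst case.

\begin{theorem}\label{th:min}
We have $\Sel(n,w,1)=wn-\binom{w+1}{2}$.
\end{theorem}

The lower bound holds even if $P$ is known to be
a disjoint union of at most $w$ chains.

\subsection{The $k$ lowest levels}

Each level is an antichain, so the output of $k$-selection has at most $kw$ elements.
Our second result shows that, when this is small enough compared to $n$,
finding $k$ levels costs asymptotically as much as finding one.

\begin{theorem}\label{th:sel}
Let $k\ge1$ and $kw\le n$, and set $E=\sqrt{kwn}\,(w+\log_2 (2k))$. Then
\[
  \Sel(n,w,k)=wn+O(E)
  \qquad\text{and}\qquad
  \RSel(n,w,k)=\frac{w+1}{2}\,n+O(E).
\]
\end{theorem}

Here $O(E)$ bounds the error in both directions.
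We have $E=o(wn)$ as soon as $k=o(n/(w+\log^2n))$.
In this range, randomization therefore gains a factor
asymptotically equal to $2w/(w+1)$.

\subsection{Sorting}

\begin{theorem}\label{th:sort}
We have
\[
  2(w-1)(n-w)\le\RSort(n,w)\le 2wn+O\big(n\,w^{9/10}\log^{11/10}n\big).
\]
In particular, $\RSort(n,w)\sim2wn$ when $w/\log^{11}n\to\infty$ and $w=o(n)$.
\end{theorem}

The lower bound applies even to an algorithm that only has to verify
a correct guess of the order.
So in this range, discovering a poset of width $w$
is asymptotically no harder, in the worst case, than verifying one.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:min}}

The upper bound is \eqref{eq:scan}.
For the lower bound, fix a correct deterministic algorithm on the ground set $[n]$.
The adversary maintains a $w$-colorable graph $G$ on $[n]$, initially without edges.
It answers a query on integers $x<y$ in one of two ways.
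\begin{itemize}
\item If $G+xy$ is $w$-colorable, it answers ``incomparable''
and adds the edge $xy$ to $G$. We call this answer \emph{negative}.
\item Otherwise it answers $x\prec y$. We call this answer \emph{positive}.
\end{itemize}
From now on, $G$ is the final graph and $M$ is the output of the algorithm.
The two elements of a positive answer have the same color
in every proper $w$-coloring of $G$.

Take any such coloring, and any linear order on $[n]$
that agrees with the positive answers.
Order each color class by this linear order,
and make distinct classes incomparable.
The resulting poset has width at most $w$ and agrees with all answers.
Hence $M$ consists of the first elements of the nonempty color classes.

\begin{lemma}\label{lem:positive}
All proper $w$-colorings of $G$ induce the same partition of $[n]$,
and this partition has exactly $w$ classes.
There are at least $n-w$ positive answers.
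\end{lemma}

\begin{proof}
Suppose that $y$ is not the larger element of any positive answer.
Moving $y$ to the front of the natural order on $[n]$
preserves the positive answers, so $y\in M$.
Thus every element outside $M$ is the larger element of a positive answer,
and there are at least $n-|M|$ such answers.

Following positive answers downwards leads from any element to an element of $M$,
which has the same color in every coloring.
The elements of $M$ always have distinct colors.
So the partition is the same for all colorings, and it has $|M|$ classes.
If $|M|<w\le n$, we could give an unused color to an element outside $M$
and obtain a second partition. Hence $|M|=w$.
\end{proof}

The next lemma is the bound of~\cite{Tr,Xu}. We recall its proof.

\begin{lemma}\label{lem:negative}
There are at least $(w-1)n-\binom w2$ negative answers.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_w$ be the classes.
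For $i\ne j$, the graph $G[C_i\cup C_j]$ is connected,
as otherwise exchanging the two colors on one component would change the partition.
So $G$ has at least
$\sum_{i<j}(|C_i|+|C_j|-1)=(w-1)n-\binom w2$ edges.
\end{proof}

Adding the two bounds gives $wn-\binom{w+1}{2}$ queries. \qed

\subsection{Proof of Theorem~\ref{th:sel}}

For $Y\subseteq P$, let $B(Y)$ be the set of elements of height less than $k$
in the subposet $Y$.
An element of $Y\setminus B(Y)$ lies above a chain of $k$ elements of $B(Y)$,
one of each height $0,\dots,k-1$.
Also, heights cannot increase when elements are removed. Therefore
\begin{equation}\label{eq:restrict}
  B(Y)\subseteq Y'\subseteq Y\quad\text{implies}\quad B(Y')=B(Y).
\end{equation}
We start with a crude bound, also obtained in~\cite{DKMRV}.

\begin{lemma}\label{lem:crude}
The set $B(Y)$ can be found and sorted deterministically
with $O(|Y|(w+\log_2 (2k)))$ queries.
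\end{lemma}

\begin{proof}
Read $Y$ in batches of $kw$ elements.
Sort each batch together with the elements kept so far, using \eqref{eq:dkmrv},
and keep the $k$ lowest levels.
This is correct by \eqref{eq:restrict}.
Each sort involves at most $2kw$ elements, so it costs $O(w+\log_2 (2k))$ per element.
The sizes of the sorted sets add up to at most $2|Y|$.
\end{proof}

Both algorithms below apply Lemma~\ref{lem:crude} twice,
to sets of (expected) size $O(\sqrt{kwn})$. These applications cost $O(E)$.

\paragraph{Deterministic upper bound.}
Let $t=\lceil\sqrt{n/(kw)}\rceil+1$.
We partition $P$ into rooted trees in which each element is above its parent.
We maintain a \emph{pool} of trees, initially empty, and repeat the following steps.
\begin{enumerate}
\item Add unread elements as one-vertex trees until the pool has $w+1$ trees.
Stop if this is impossible.
\item Query new pairs of roots in the pool until two of them, $x\prec y$,
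are found to be comparable. This must happen, as the width is at most $w$.
\item Make $y$ a child of $x$.
If the tree of $x$ now has at least $t$ elements, remove it from the pool.
\end{enumerate}
Charge each query to whichever of its two elements first ceases
to be a root in the pool, breaking ties arbitrarily
and regarding the pool as emptied at the end.
At that moment there are at most $w$ other roots in the pool.
So this phase makes at most $wn$ queries.

We obtain at most $n/t+w$ trees, each with fewer than $2t$ elements.
Let $R$ be the set of their roots, and compute $B(R)$.
A tree whose root is outside $B(R)$ contains no element of $B(P)$.
The union $Y$ of the other trees has at most $2tkw$ elements,
and we output $B(Y)$, which equals $B(P)$ by \eqref{eq:restrict}.

\paragraph{Randomized upper bound.}
Let $S$ be a uniformly random set of $m=\lceil\sqrt{kwn}\rceil$ elements.
Compute the set $Z$ of elements of height exactly $k-1$ in $S$.
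It is an antichain.
Compare each $x\notin S$ with the elements of $Z$ in a random order,
and discard $x$ as soon as it is found to be above one of them.
A discarded element is not in $B(P)$,
and costs at most $(w+1)/2$ queries in expectation.
Every other element outside $S$ is a \emph{survivor}, and costs at most $w$ queries.

If $x$ has height at least $k$ in $S\cup\{x\}$, then it is above an element of $Z$.
So a survivor $x$ belongs to $B(S\cup\{x\})$.
If $x$ is drawn uniformly outside $S$,
then given the set $S\cup\{x\}$ it is uniform in that set.
The expected number of survivors is therefore at most $nkw/(m+1)\le\sqrt{kwn}$.
We finish by applying Lemma~\ref{lem:crude} to $S$ together with the survivors.

\paragraph{Lower bounds.}
Take a poset of width at most $w$ on $n'=n-k+1\ge w$ elements,
and put a chain of $k-1$ new elements below all of it.
Solving $k$-selection on the result finds the minimal elements of the original poset.
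So Theorem~\ref{th:min} and \eqref{eq:fan} give lower bounds with $n'$ in place of $n$.
They differ from $wn$ and $(w+1)n/2$ by $O(kw+w^2)=O(E)$. \qed

\subsection{Proof of Theorem~\ref{th:sort}}

\paragraph{Lower bound.}
We use the standard argument of exhibiting pairs that must be queried
(see~\cite{FT}).
Order $[n]$ by setting $i\prec j$ if and only if $j-i\ge w$.
This poset has width $w$.
If $1\le j-i\le w-1$, adding the single relation $i\prec j$
preserves transitivity and does not increase the width.

If $w+1\le j-i\le 2w-1$, no element lies between $i$ and $j$,
so deleting the single relation $i\prec j$ preserves transitivity.
A new antichain contains $i$ and $j$, and its other elements are integers
strictly between $j-w$ and $i+w$.
There are at most $w-2$ of these, so the width is still at most $w$.

A correct algorithm must therefore query every pair of either kind.
Their number is at least
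$\sum_{d=1}^{2w-1}(n-d)-(n-w)=2(w-1)(n-w)$.

\paragraph{Notation.}
Let $\lambda=\lceil\log_2(n+1)\rceil$.
Let $D(x)$ and $U(x)$ be the sets of elements of $P$
strictly below and strictly above $x$.
An \emph{ideal} is a downward closed set.
A set is \emph{sorted} once all relations inside it are known.
We never repeat a query, so every run makes fewer than $n^2$ queries.

By Dilworth's theorem, a sorted set $Y$ can be partitioned into $\width(Y)$ chains
without queries.
A binary search on each chain finds $D(x)\cap Y$, or $U(x)\cap Y$,
with at most $\lambda\width(Y)$ queries in total.
In particular, any element can be added to a sorted set
with at most $2w\lambda$ queries. We call this \emph{plain insertion}.

\paragraph{Three subroutines.}
The algorithm grows a sorted ideal $Q$.
Up to error terms, adding $x$ will cost $w+|D(x)\setminus D(p)|$ queries,
where $p$ precedes $x$ in a fixed partition of $P$ into $w$ chains.
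The second term telescopes along each chain, which gives $2wn$ in total.
The algorithm knows neither this partition nor a valid order of insertion.
The first subroutine removes the need for the partition.

\begin{lemma}\label{lem:top}
Let $0<\eta\le1/2$, let $Q$ be sorted, and let $x\notin Q$ be below no element of $Q$.
There is a procedure that sorts $Q\cup\{x\}$ with expected cost at most
\[
  w+(1+\eta)\,|D(x)\setminus J|+O(\eta w+\lambda^5/\eta^4),
\]
simultaneously for $J=\emptyset$ and for all $J=D(p)$ with $p\in Q$ and $p\prec x$.
\end{lemma}

To find an order of insertion, we split the remaining elements
by balanced pivots for as long as possible.
A set that has no balanced pivot is, up to a few elements, of the following kind.

\begin{definition}\label{def:flat}
Let $Q$ be sorted, let $I$ be an ideal of $Q$,
and let $X$ be disjoint from $Q$, with no element of $X$ below an element of $Q$.
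We say that $X$ is \emph{$\Delta$-flat} over $(Q,I)$ if
\begin{enumerate}[(a)]
\item each element of $I$ is below all but at most $\Delta$ elements of $X$,
\item each element of $Q\setminus I$ is below at most $\Delta$ elements of $X$,
\item each element of $X$ is comparable with at most $\Delta$ other elements of $X$.
\end{enumerate}
\end{definition}

The next two procedures receive such a triple $(Q,I,X)$ and sort $Q\cup X$.
They are correct whether or not (a)--(c) hold.

\begin{lemma}\label{lem:medium}
There is a procedure whose expected cost on a $\Delta$-flat set $X$ is at most
\[
  w|X|+\sum_{x\in X}\cov(x)+O\big(\Delta(|X|+w\lambda)\big),
\]
where $\cov(x)$ is the number of maximal elements of $D(x)\cap(Q\cup X)$.
\end{lemma}

\begin{lemma}\label{lem:large}
There is a procedure whose expected cost on a $\Delta$-flat set $X$ is at most
\[
  w|X|+O\big(w\lambda^2(\Delta+w)\big).
\]
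\end{lemma}

The three lemmas are proved in the appendix.

\paragraph{The algorithm.}
If $w<2^{10}\lambda^{11}$, the upper bound of Theorem~\ref{th:sort}
follows from \eqref{eq:dkmrv}. Otherwise, set
\[
  \eta=(\lambda^{11}/w)^{1/10}\le\tfrac12,\qquad
  \delta=\eta^2/\lambda^2,\qquad
  \varepsilon=\delta^2,\qquad
  s=\lceil80\lambda/\varepsilon\rceil.
\]
Note that $\lambda^{11}/\eta^9=\eta w=w^{9/10}\lambda^{11/10}$.
We must show that $2wn+O(\eta wn)$ expected queries suffice.

A \emph{call} receives a set $X$ disjoint from the current sorted ideal $Q$,
such that $Q\cup X$ is also an ideal of $P$.
It sorts $Q\cup X$, which becomes the new $Q$.
The first call has $Q=\emptyset$ and $X=P$.

If $|X|\le\eta w$, the call is \emph{small}.
It queries all pairs in $X$,
and then inserts the elements of $X$ by Lemma~\ref{lem:top},
following a linear extension of $X$.

Otherwise, the call draws $s$ elements of $X$ independently and uniformly.
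It compares each of them with all of $X$ and finds its down-set in $Q$.
For $y\in Q\cup X$, let $u(y)$ be the fraction of $X$ strictly above $y$.
For $y\in X$, let $c(y)$ be the fraction of $X$ strictly above or below $y$.
The corresponding fractions $\hat u(y)$ and $\hat c(y)$ of the sample are now known.
There are two cases.
\begin{itemize}
\item \emph{Splitting call.}
Some $y\in Q\cup X$ satisfies $\varepsilon\le\hat u(y)\le1-\varepsilon$.
We make a call on $X\setminus U(y)$ and then a call on $X\cap U(y)$.
Both sets are nonempty, and $Q\cup(X\setminus U(y))$ is an ideal.
\item \emph{Flat call.}
There is no such $y$.
Let $I=\{y\in Q:\hat u(y)>1-\varepsilon\}$, which is an ideal of $Q$.
Let $F=\{y\in X:\hat c(y)\le\delta\}$,
and call the elements of $X\setminus F$ \emph{outliers}.
We sort $Q\cup F$ by Lemma~\ref{lem:medium} if $|X|\le w\lambda^2/\eta$,
and by Lemma~\ref{lem:large} otherwise.
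We then add the outliers by plain insertion.
\end{itemize}
The algorithm is always correct, and it makes fewer than $2n$ calls.

\paragraph{Accuracy of the samples.}
Suppose a fixed set makes up a fraction $f$ of $X$
and a fraction $\hat f$ of the sample.
By Chernoff's bounds, the inequalities
\begin{equation}\label{eq:chernoff}
  f\le2\hat f+\varepsilon/2
  \qquad\text{and}\qquad
  \hat f\le2f+\varepsilon/2
\end{equation}
fail with probability at most $2e^{-s\varepsilon/16}\le2n^{-5}$.
So with probability $1-O(n^{-3})$ they hold in every call,
for all the fractions $u(y)$, $1-u(y)$ and $c(y)$.
The complementary event contributes $O(1)$ to the expected cost.

We now fix the samples of all calls and assume that these inequalities hold.
This determines the sets $Q$, $X$, $I$ and $F$ of every call.
The random choices inside the three subroutines remain independent of them.

\paragraph{Cost of sampling.}
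In a splitting call, \eqref{eq:chernoff} shows that each part
has at least $\varepsilon|X|/4$ elements.
Hence the recursion has depth $O(\lambda/\varepsilon)$.
A call with $|X|>\eta w$ spends at most
$s(|X|+w\lambda)=O(s\lambda|X|/\eta)$ queries on its sample.
Calls of the same depth receive disjoint sets, so the total is
\[
  O\big(n\lambda^3/(\varepsilon^2\eta)\big)=O(n\lambda^{11}/\eta^9)=O(\eta wn).
\]

\paragraph{Cost of a flat call.}
By \eqref{eq:chernoff}, we have $u(y)\le3\varepsilon$ when $\hat u(y)<\varepsilon$,
and $u(y)\ge1-3\varepsilon$ when $\hat u(y)>1-\varepsilon$.
Every $y\in Q\cup X$ is of one of these two kinds.
At most $3\varepsilon|X|$ elements of $X$ are of the second kind,
since none of them is strictly above a maximal one. Therefore
\[
  \sum_{y\in X}c(y)=2\sum_{y\in X}u(y)\le12\varepsilon|X|.
\]
An outlier has $c(y)\ge\delta/4$, so there are at most $48\delta|X|$ outliers.
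Inserting them costs $O(\delta\lambda w|X|)=O(\eta w|X|)$.

An element of $F$ has $c(y)\le3\delta$.
Thus $F$ is $\Delta$-flat over $(Q,I)$ with $\Delta=3\delta|X|$.
If $|X|\le w\lambda^2/\eta$, the error term in Lemma~\ref{lem:medium} is
$O(\delta|X|\,w\lambda^2/\eta)=O(\eta w|X|)$.
Otherwise, the error term in Lemma~\ref{lem:large} is
$O(\eta^2w|X|+w^2\lambda^2)=O(\eta w|X|)$.

\paragraph{Summing up.}
The sets received by the small and the flat calls partition $P$.
Call an element \emph{regular} if it is not an outlier.
Fix a partition of $P$ into at most $w$ chains.
For a regular element $x$, let $p(x)$ be the nearest regular element
below $x$ on its chain, and let $a(x)=|D(x)\setminus D(p(x))|$.
If there is no such element, let $a(x)=|D(x)|$.
The values $a(x)$ add up to at most $n$ on each chain, so $\sum_xa(x)\le wn$.

If $x$ belongs to a small call, then $p(x)$, when defined,
is already in $Q$ when $x$ is inserted.
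By Lemma~\ref{lem:top}, the expected cost of $x$ is at most
\begin{equation}\label{eq:perelement}
  w+(1+\eta)a(x)+O(\eta w),
\end{equation}
including its share of the queries inside $X$.
If $x$ belongs to the set $F$ of a flat call, then $p(x)$, when defined,
lies in $Q\cup F$.
So no maximal element of $D(x)\cap(Q\cup F)$ is in $D(p(x))$,
and $\cov(x)\le a(x)$.
Thus, apart from its sample and the $O(\eta w|X|)$ queries counted above,
a flat call also costs at most \eqref{eq:perelement} per regular element.
The total expected cost is at most $2wn+O(\eta wn)$. \qed

\section{Conclusion}\label{sec:conclusion}

We determined three leading constants for comparison problems
in posets of width $w$.
In the ranges covered by our theorems, selection costs $w$ queries per element
deterministically and $(w+1)/2$ with randomization,
while randomized sorting costs $2w$.
For the minimal elements, the scanning algorithm is exactly optimal
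among deterministic algorithms.

\paragraph{Open problems.}
Theorem~\ref{th:sel} does not give the leading constant when $kw$ is of order $n$.
For $w=1$, this range contains the deterministic median problem.
For sorting, we do not know whether a deterministic algorithm
can reach the constant $2$,
nor whether the condition $w/\log^{11}n\to\infty$
can be relaxed to $w/\log n\to\infty$.
The running time questions of~\cite{DKMRV} are not addressed here.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:top}}

We need a weak form of the existence of approximately stable committees~\cite{JMW},
which has a short direct proof.

\begin{lemma}\label{lem:committee}
Let $Y$ be a nonempty set of at most $n$ vectors in $\mathbb Z^w$,
and let $0<\gamma<1$.
There is a nonempty $Y^*\subseteq Y$ of size at most $\lambda\lceil2/\gamma\rceil$
such that each $y\in Y$ exceeds the coordinatewise maximum of $Y^*$
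in at most $\gamma w$ coordinates.
\end{lemma}

\begin{proof}
Let $r=\lceil2/\gamma\rceil$,
and draw $y^1,\dots,y^r,y$ independently and uniformly from $Y$.
In a given coordinate, $y$ is strictly larger than all the others
with probability at most $1/(r+1)\le\gamma/2$.
By Markov's inequality, we can choose $y^1,\dots,y^r$ so that
at most half of the vectors of $Y$ exceed their maximum
in more than $\gamma w$ coordinates.
Put $y^1,\dots,y^r$ in $Y^*$ and repeat on those remaining vectors.
After $\lambda$ rounds, none remains.
\end{proof}

\paragraph{Guessing the down-set.}
Partition $Q$ into chains $C_1,\dots,C_w$, some possibly empty.
Represent an ideal $K$ of $Q$ by the vector $(|K\cap C_i|)_i$.
Let $d$ and $\pi$ be the unknown vectors of $D(x)\cap Q$ and $J\cap Q$.
Then $\pi\le d$ and $\sum_i(d_i-\pi_i)\le|D(x)\setminus J|$.
The \emph{candidates} are the zero vector
and the vectors of the sets $D(y)\cap Q$ with $y\in Q$.
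There are at most $n$ of them, all known, and $\pi$ is one of them.

Set $\gamma=\eta^2/\lambda$ and $\kappa=\lambda\lceil2/\gamma\rceil$.
Draw $\lceil3\lambda\kappa/\gamma\rceil$ indices $i$ independently and uniformly,
and find $d_i$ for each of them by binary search.
This costs $O(\lambda^5/\eta^4)$ queries.
Let $Y$ be the set of candidates that are at most $d$ in all sampled coordinates.
It contains $\pi$.

A candidate exceeding $d$ in more than $\gamma w/\kappa$ coordinates
belongs to $Y$ with probability at most $e^{-3\lambda}\le n^{-3}$.
The event that $Y$ contains such a candidate contributes $O(1)$
to the expected cost, so in bounding the cost we assume that it does not occur.

Let $j$ be the coordinatewise maximum of the set $Y^*$
given by Lemma~\ref{lem:committee}.
Call $C_i$ \emph{good} if $\pi_i\le j_i\le d_i$, and \emph{bad} otherwise.
Each of the two inequalities fails for at most $\gamma w$ indices,
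so at most $2\gamma w$ chains are bad.

\paragraph{Walking up.}
On each chain $C_i$, compare $x$ with the elements in positions $j_i+1,j_i+2,\dots$,
until one of them is not below $x$ or the chain ends.
If $\lceil\lambda/\eta\rceil$ of them are found to be below $x$,
finish by binary search instead.
This determines $e_i=\max(d_i,j_i)$.
It costs $O(\lambda/\eta)$ queries on any chain,
and at most $1+(1+\eta)(d_i-j_i)$ on a good chain.

\paragraph{Confirming the guess.}
Let $T$ consist of the first $e_i$ elements of each chain $C_i$,
so that $T\supseteq D(x)\cap Q$.
While $T$ has a maximal element $z$ not known to be below $x$, query $z,x$.
If $z\not\prec x$, find $d_i$ by binary search on the chain $C_i$ containing $z$,
and reduce $e_i$ to $d_i$.
At the end, $T=D(x)\cap Q$, so $Q\cup\{x\}$ is sorted.

Each chain is treated at most once in this phase, and only if $d_i\le j_i$.
A bad chain costs at most $1+\lambda$ queries.
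If a good chain is treated, then $d_i=j_i$ and the single query gives $z\prec x$.
In that case $z$ is maximal in $D(x)\cap Q$.
So $z\notin J$, which means that $j_i-\pi_i\ge1$.

Over both phases, a good chain therefore costs at most $1+(1+\eta)(d_i-\pi_i)$.
The bad chains cost $O(\gamma w\lambda/\eta)=O(\eta w)$ in total. \qed

\subsection{Proof of Lemma~\ref{lem:medium}}

We first treat a set on its own.

\begin{lemma}\label{lem:sparse}
There is a procedure that sorts any set $Z$.
If $Z$ has $m$ elements and width $v$,
and each element is comparable with at most $\Delta$ others in $Z$,
then its expected cost is at most $vm+O(\Delta m)$.
\end{lemma}

\begin{proof}
Fix a uniformly random order of $Z$. We make three passes.

The first pass runs the scanning algorithm in this order.
By \eqref{eq:scan}, this costs at most $vm-\binom{v+1}2$ queries.
For each element $x$ already read,
we also maintain a current minimal element $\mu(x)\preceq x$.
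When a new element is found below $\mu(x)$, it replaces $\mu(x)$.
When a new element $y$ is found above $\mu(x)$, we also query $x,y$.
All such $y$ lie above the final value of $\mu(x)$,
so there are at most $\Delta m$ additional queries.
After this pass we know the set $A$ of minimal elements of $Z$,
and every relation $x\prec y$ in which $y$ was read after $x$.

The second pass uses the same order, and marks the maximal elements.
Compare $x$ with the elements that are already marked and lie above $\mu(x)$.
If no element is now known to be above $x$, mark $x$ and compare it with all of $A$.
The last step ensures that we always know which marked elements lie above $\mu(x)$.

Every maximal element gets marked.
If $x$ is not maximal, take a maximal $y\succ x$.
Either $y$ comes after $x$, and the relation was found in the first pass,
or $y$ is already marked, and the relation is found now.
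So exactly the maximal elements are marked,
and each $x$ has a known maximal element $\nu(x)\succeq x$.

The comparisons with marked elements cost at most $\Delta m$ queries.
A comparison of a maximal element $x$ with $a\in A$ is new
only if $a$ comes after $x$, which has probability $1/2$.
There are at most $v^2$ such pairs,
so their expected cost is at most $v^2/2\le\binom{v+1}2$.

In the third pass, compare each $y$ with the elements of $A$ below $\nu(y)$.
This determines $U(a)\cap Z$ for every $a\in A$.
Then compare each $x$ with the elements of $U(\mu(x))\cap Z$,
which determines $U(x)\cap Z$.
This pass costs at most $2\Delta m$ queries.
\end{proof}

We now describe the procedure of Lemma~\ref{lem:medium}.

\paragraph{Relations inside $X$.}
Let $N$ be the set of minimal elements of $Q\setminus I$.
Compare every element of $X$ with all of $N$.
Let $Z$ be the set of elements of $X$ that are above no element of $N$.
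Every element of $Z$ is incomparable with all of $N$, so $\width(Z)\le w-|N|$.
Sort $Z$ by Lemma~\ref{lem:sparse},
and compare every element of $X\setminus Z$ with the set $A$
of minimal elements of $Z$.
The expected cost so far is at most
\[
  |N|\,|X|+(w-|N|)\,|Z|+(w-|N|)\,|X\setminus Z|+O(\Delta|X|)=w|X|+O(\Delta|X|).
\]
We now know $U(a)\cap X$ for every $a\in N\cup A$.
These sets have size at most $\Delta$, by (b) and (c).
For each $x\in X$, choose $a\in N\cup A$ with $a\preceq x$,
and compare $x$ with all of $U(a)\cap X$.
This sorts $X$ with at most $\Delta|X|$ further queries.

\paragraph{Relations with $Q\setminus I$.}
Partition $Q\setminus I$ into at most $w$ chains.
For each chain, choose $a\in N$ equal to or below its first element.
Only the elements of $U(a)\cap X$ can be above an element of this chain,
and we run a binary search for each of them.
This costs at most $w\Delta\lambda$ queries.

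\paragraph{Relations with $I$.}
Partition $I$ into at most $w$ chains.
For each chain $C$, choose a maximal element $z_C$ of $I$
equal to or above its last element.
Process $X$ along a linear extension.
When we reach $x$, we know the set $W=D(x)\cap((Q\setminus I)\cup X)$
and the relations of its elements with $I$.

Compare $x$ with each maximal element $z$ of $I$ that is below no element of $W$.
If $z\prec x$, then $z$ is maximal in $D(x)\cap(Q\cup X)$,
so this outcome occurs at most $\cov(x)$ times.
By (a), the other outcome occurs at most $w\Delta$ times over all $x$.

We now know, for each chain $C$, whether $z_C\prec x$.
If so, all of $C$ is below $x$.
If not, we run a binary search on $C$.
By (a), these searches cost at most $w\Delta\lambda$ queries in total. \qed

\subsection{Proof of Lemma~\ref{lem:large}}

We insert the elements of $X$ in a uniformly random order.
Let $X'$ be the set of those already inserted, and let $x$ be the next one.
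We use that $\sum_{i\le n}1/i\le\lambda$.

\paragraph{First step.}
Before drawing $x$, partition $(Q\setminus I)\cup X'$ into at most $w$ chains.
Compare $x$ with the first element of each chain,
and run a binary search on the chains whose first element is below $x$.
This determines $D(x)\cap((Q\setminus I)\cup X')$.
By (b) and (c), each chain is searched with probability
at most $\Delta/|X\setminus X'|$.
Over all insertions, the expected cost of this step
is at most $w|X|+w\Delta\lambda^2$.

\paragraph{Second step.}
It remains to find $D(x)\cap I$ and $U(x)\cap X'$.
If no element of $X'$ is below $x$, we use plain insertion.
Otherwise, for any $p\in X'$ with $p\prec x$,
we have $D(p)\subseteq D(x)$ and $U(x)\subseteq U(p)$.
So it suffices to search the sorted sets $I\setminus D(p)$ and $U(p)\cap X'$.
We do this for the $p$ that minimizes the sum of their widths.
For every $p\in X'$ below $x$, the cost is then at most $\lambda h(p)$, where
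\[
  h(p)=\width(I\setminus D(p))+\width(U(p)\cap X).
\]

For the analysis, fix partitions of $I$ and of $X$ into at most $w$ chains each.
The set $I\setminus D(p)$ meets a chain of $I$
only if the last element of that chain is not below $p$.
The set $U(p)$ meets a chain of $X$ only if its last element is above $p$.
Conditions (a) and (c) therefore give $\sum_{p\in X}h(p)\le2w\Delta$.

Suppose that $x$ is $i$ positions above $p$ on a chain of $X$.
When $x$ is inserted, $p$ is the nearest inserted element below $x$ on this chain
with probability $1/(i(i+1))$.
For a fixed $p$, these probabilities add up to at most $1$.
So the insertions that have such an element $p$
cost at most $2w\Delta\lambda$ queries in expectation.

The $i$th element of a chain is inserted before all lower elements of that chain
with probability $1/i$.
The expected number of the remaining insertions is therefore at most $w\lambda$,
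and each costs at most $2w\lambda$ queries.
Adding the two steps proves the lemma. \qed

\end{document}
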